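\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Every finite group is the Picard group of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every prime $p$, every finite group is isomorphic to the Picard group of the principal $p$-block of some finite group. The same group serves for all complete discrete valuation rings of characteristic zero and residue characteristic $p$. An application is a family of crossed products whose Picard groups can be written down explicitly.
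\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $\cO$ be a complete discrete valuation ring of characteristic zero whose residue field $k$ has characteristic $p$. The Morita self-equivalences of a block $B$ of a finite group over $\cO$ form its Picard group $\Pic(B)$. This group receives the outer action in any crossed product over $B$, and so it governs the passage from a block of a normal subgroup to the blocks above it. Eisele~\cite{ei22} proved that $\Pic(B)$ is finite when $\cO$ is unramified and $k$ is algebraically closed. This raises the inverse problem: which finite groups are Picard groups of blocks?

So far Picard groups have been found one family at a time. For a $p$-group $P$ we have $\Pic(\cO P)\cong\Hom(P,\cO^\times)\rtimes\Out(P)$ by the work of Roggenkamp and Scott~\cite{rs87} and Weiss~\cite{we88}. Boltje, Kessar and Linckelmann~\cite{bkl20} treated blocks with cyclic or Klein four defect groups, and blocks with abelian defect group and Frobenius inertial quotient. Eaton and Livesey~\cite{el20} treated $2$-blocks with abelian defect groups of rank at most three. Blocks with normal defect groups are studied in~\cite{li21},~\cite{lm20a} and~\cite{lm20b}, and some blocks with trivial intersection defect groups in~\cite{ma21}. Every finite group embeds in the Picard group of the group algebra of an elementary abelian $p$-group, but to our knowledge it has not been known whether the Picard group itself can be prescribed. The corresponding question for outer automorphism groups of finite groups was asked by Kohl and answered positively by Cornulier (see~\cite{sa24}).

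Here we solve the inverse problem for every prime. There are two difficulties. The first is that a self-equivalence of a block need not be visible in the group, and we must exclude all that are not. The second is that the group we use must have no non-trivial linear characters and no unwanted automorphisms, such as scalar multiplications on an abelian normal subgroup.

\begin{theorem}\label{main}
Let $p$ be a prime and $A$ a finite group. There are infinitely many finite perfect groups $G$ such that, for every $\cO$ as above, $\cO G$ is a block and
\[
\Pic(\cO G)\cong A.
\]
Moreover $\Pic(\cO G)$ acts faithfully on the set of isomorphism classes of simple $kG$-modules.
\end{theorem}

The first difficulty is dealt with by the next result. Call a proper normal subgroup $V$ of a finite group $G$ \emph{large} if $V$ is an elementary abelian $p$-group, $V=[V,G]$, and
\[
|[V,x]|>|G/V|^2\qquad\text{for all }1\neq x\in G/V.
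\]

\begin{theorem}\label{rigid}
If $G$ has a large normal subgroup, then $\cO G$ is a block and the natural map
\[
\Hom(G,\cO^\times)\rtimes\Out(G)\longrightarrow\Pic(\cO G)
\]
is an isomorphism.
\end{theorem}

\begin{remark}
(i) Theorem~\ref{rigid} is close in spirit to the $F^*$-theorem of Roggenkamp and Scott (see~\cite{hk02}). That theorem concerns algebra automorphisms which preserve the augmentation and the ideal defined by a self-centralizing normal $p$-subgroup. For a Morita self-equivalence neither the dimensions of simple modules nor this ideal are known in advance to be preserved. The strategy of first showing that the ideal is preserved and then applying Weiss' theorem comes from~\cite{bkl20} and~\cite{el20}. We carry it out by comparing central characters modulo a high power of $p$.

(ii) The blocks we construct have non-abelian defect groups. We do not determine which groups occur when the defect group is required to be abelian.
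\end{remark}

Our construction also gives control of the crossed products attached to the subgroups of $A$.

\begin{corollary}\label{crossed}
The group $G$ in Theorem~\ref{main} may be chosen so that for every $A_0\leq A$ there is a group $\widetilde G$ with $G\lhd\widetilde G$ and $\widetilde G/G\cong A_0$, for which $\cO\widetilde G$ is a block, the crossed product $\cO\widetilde G$ induces the inclusion $A_0\to\Pic(\cO G)$, and
\[
\Pic(\cO\widetilde G)\cong\Hom(A_0,\cO^\times)\rtimes\bigl(N_A(A_0)/A_0\bigr).
\]
\end{corollary}

Section~\ref{background} fixes notation and states the results that we quote. In Section~\ref{central} we show that self-equivalences permute the characters of $G/V$ when $V$ is large. In Section~\ref{autos} we deduce Theorem~\ref{rigid}. Section~\ref{modules} constructs the modules that will serve as $V$, and Section~\ref{proof} contains the proof of Theorem~\ref{main}. Corollary~\ref{crossed} is proved in Section~\ref{products}.

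\section{Notation and background}\label{background}

\subsection{Picard groups}

The elements of $\Pic(\cO G)$ are the isomorphism classes of invertible $\cO G$-$\cO G$-bimodules on which $\cO$ acts centrally. We regard such a bimodule $M$ as an $\cO(G\times G)$-lattice by $(g,h)m=gmh^{-1}$. It is projective on each side, and left multiplication identifies $\cO G$ with the ring of endomorphisms of the right module $M$.

For an algebra automorphism $\theta$ of $\cO G$, write ${}_\theta\cO G$ for $\cO G$ with the left action twisted by $\theta$. It is isomorphic to $\cO G$ if and only if $\theta$ is inner. Each $\lambda\in\Hom(G,\cO^\times)$ gives an automorphism $\theta_\lambda:g\mapsto\lambda(g)g$, and each automorphism of $G$ extends linearly. These define the map in Theorem~\ref{rigid}. We call $\theta$ \emph{normalized} if it preserves the augmentation.

\subsection{Permutation lattices}

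A lattice is a \emph{$p$-permutation lattice} if its restriction to a Sylow $p$-subgroup is a permutation lattice, or equivalently if it is a direct summand of a permutation lattice. For a $p$-subgroup $Q$ write $M(Q)$ for the Brauer quotient of $M$ at $Q$. We use the following facts from~\cite{br85}. If $M$ is a $p$-permutation lattice, then $M(Q)$ is a $p$-permutation module for the normalizer of $Q$. If $M$ is also indecomposable, then it has trivial source, and $M(Q)\neq0$ if and only if $Q$ lies in a vertex of $M$.

The next result is due to Weiss~\cite{we88} for $\cO=\ZZ_p$. The general case is in~\cite{msz20}.

\begin{theorem}[Weiss]\label{weiss}
Let $Q$ be a finite $p$-group, $N\lhd Q$, and $M$ an $\cO Q$-lattice. If $M$ is free over $\cO N$ and $M^N$ is a permutation lattice for $Q/N$, then $M$ is a permutation lattice.
\end{theorem}

\begin{theorem}[Maranda, see~{\cite[30.14]{cr81}}]\label{maranda}
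Let $H$ be a finite group and $0\neq q\in p|H|\cO$. If $M$ and $M'$ are $\cO H$-lattices with $M/qM\cong M'/qM'$, then $M\cong M'$.
\end{theorem}

\begin{lemma}\label{lift}
Let $Q$ be a normal $p$-subgroup of $H$ and $M$ a $p$-permutation $\cO H$-lattice. Then the natural map $M^H\to M(Q)^H$ is surjective.
\end{lemma}

\begin{proof}
The property passes to direct summands, so we may assume that $M$ has a basis $\mathcal B$ permuted by $H$. Then $M(Q)$ has as a basis the $H$-stable set $\mathcal B^Q$, and $M(Q)^H$ is spanned by the sums of the $H$-orbits in $\mathcal B^Q$. These sums lie in $M^H$.
\end{proof}

The following argument goes back to Coleman~\cite{co64}.

\begin{lemma}\label{coleman}
Let $\alpha_1,\alpha_2$ be homomorphisms from a finite $p$-group $Q$ to $G$. If there is a unit $u$ of $\cO G$ with $\alpha_1(v)u=u\alpha_2(v)$ for all $v\in Q$, then there is an element of $G$ with the same property.
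\end{lemma}

\begin{proof}
Let $Q$ act on $G$ by $g\mapsto\alpha_1(v)g\alpha_2(v)^{-1}$. The coefficients of $u$ are constant on orbits, and their sum is a unit of $\cO$. So some orbit has length prime to $p$, and hence length one.
\end{proof}

\subsection{Automorphisms of extensions}

Let $V$ be an abelian normal subgroup of $G$ on which $L=G/V$ acts faithfully. An automorphism of $G$ that is the identity on $V$ is then also the identity on $L$. So it has the form
\[
\sigma_c:g\mapsto c(gV)g,\qquad c\in Z^1(L,V),
\]
and it is conjugation by an element of $V$ exactly when $c$ is a coboundary. The normalizer of $L$ in $\Aut(V)$ acts on $H^2(L,V)$. An automorphism of $V$ extends to $G$ if and only if it lies in this normalizer and fixes the class of the extension (see~\cite{wel71}). We also use Gasch\"utz' theorem: an abelian normal $p$-subgroup has a complement if it has one in a Sylow $p$-subgroup.

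\section{Preliminaries on central characters}\label{central}

In this section and the next, $V$ is a large normal subgroup of $G$ and $L=G/V$. We write $\bar g$ for the image of $g$ in $L$, and put
\[
q=\min_{1\neq x\in L}|[V,x]|.
\]
Thus $q$ is a power of $p$ and $q>|L|^2\geq2|L|$. In particular $C_G(V)=V$.

Write $(\cO G)^V$ for the centralizer of $V$ in $\cO G$. Truncation to $V$ followed by reduction of coefficients is the Brauer homomorphism $\Br:(\cO G)^V\to kV$. It commutes with conjugation by $G$ and with the augmentation to $k$.

\begin{lemma}\label{local}
\begin{enumerate}[(i)]
\item The image of $(\cO G)^V$ in $\cO L$ lies in $\cO 1+q\cO L$.
\item The ring $(\cO G)^V$ is local, and an element $m$ of it is a unit if and only if $\Br(m)$ is a unit. In particular $\cO G$ is a block.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $(\cO G)^V$ is spanned by the elements of $V$ and the sums of the $V$-conjugacy classes outside $V$. The class of $g\notin V$ is $[V,\bar g]g$, and its sum maps to $|[V,\bar g]|\,\bar g$. This gives (i).

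The kernel of $\cO G\to kL$ lies in the radical of $\cO G$, since $V$ is a normal $p$-subgroup. By (i), the image of $(\cO G)^V$ in $kL$ is $k1$. Hence an element of $(\cO G)^V$ is invertible exactly when its augmentation is a unit. The same holds in $kV$, and (ii) follows.
\end{proof}

For the rest of the section we replace $\cO$ by a finite extension, so that its field of fractions $K$ contains the $|G|$th roots of unity. We view $\Irr(L)$ as a subset of $\Irr(G)$, and write $\omega_\chi$ for the central character of $\chi\in\Irr(G)$. Write $\chi\approx\psi$ if
\[
\omega_\chi(z)\equiv\omega_\psi(z)\pmod{q\cO}\qquad\text{for all }z\in Z(\cO G).
\]

\begin{lemma}\label{congruence}
\begin{enumerate}[(i)]
\item If $\chi,\psi\in\Irr(L)$, then $\chi\approx\psi$.
\item If $\chi,\psi\in\Irr(G)$ and $\chi\approx\psi$, then $\chi$ and $\psi$ lie over the same $L$-orbit in $\Irr(V)$.
\end{enumerate}
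\end{lemma}

\begin{proof}
(i) By Lemma~\ref{local}(i), an element $z\in Z(\cO G)$ maps to $a1+qb$ with $a\in\cO$ and $b\in Z(\cO L)$. So $\omega_\chi(z)\equiv a$ for every $\chi\in\Irr(L)$.

(ii) Let $\lambda$ and $\mu$ be linear constituents of the restrictions of $\chi$ and $\psi$ to $V$. Let $C\subseteq V$ be a conjugacy class of $G$, so that $|C|\leq|L|$. The difference of the values of $\omega_\chi$ and $\omega_\psi$ on its sum is
\[
d=\sum_{v\in C}(\lambda(v)-\mu(v))\in\ZZ[\zeta],
\]
where $\zeta$ is a primitive $p$th root of unity. There is only one prime of $\ZZ[\zeta]$ above $p$, so $d\in q\cO$ implies that $d/q$ is an algebraic integer. Its complex conjugates have absolute value at most $2|L|/q<1$. Hence $d=0$. As this holds for every $C$, we have $\sum_{x\in L}\lambda^x=\sum_{x\in L}\mu^x$, and so $\lambda$ and $\mu$ are conjugate.
\end{proof}

The conclusion of the next result is unaffected by extension of $\cO$, and so it holds for our original ring too.

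\begin{proposition}\label{fixed}
For every $M\in\Pic(\cO G)$ we have $M^{V\times1}=M^{1\times V}$.
\end{proposition}

\begin{proof}
The functor $M\otimes_{\cO G}-$ induces a permutation $\chi\mapsto\chi'$ of $\Irr(G)$. It also induces an automorphism $\gamma$ of $Z(\cO G)$, given by $\gamma(z)m=mz$, and $\omega_{\chi'}\circ\gamma=\omega_\chi$. So the permutation preserves the relation $\approx$. By Lemma~\ref{congruence}, the characters $\chi'$ with $\chi\in\Irr(L)$ all lie over a single orbit in $\Irr(V)$. If this orbit has length $t$, then all their degrees are divisible by $t$.

The simple $kG$-modules are the simple $kL$-modules, and the decomposition map of $L$ is surjective. So the reductions of the characters in $\Irr(L)$ generate the Grothendieck group of $kG$-modules. A Morita equivalence commutes with reduction, so the same is true of the characters $\chi'$ with $\chi\in\Irr(L)$. The trivial module has dimension one, and therefore $t=1$. Since $V=[V,G]$, the only $L$-invariant linear character of $V$ is the trivial one. Hence the permutation preserves $\Irr(L)$.

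Now $K\otimes_\cO M$ is the direct sum of the simple bimodules with characters $\chi'\otimes\overline\chi$. Its fixed points under $V\times1$ are the sum of those with $\chi'\in\Irr(L)$, and its fixed points under $1\times V$ are the sum of those with $\chi\in\Irr(L)$. These sums are equal, and we intersect with $M$.
\end{proof}

\section{Self-equivalences and group automorphisms}\label{autos}

We return to an arbitrary $\cO$ and fix a Sylow $p$-subgroup $P$ of $G$. For $\alpha\in\Aut(V)$ put $\Delta_\alpha=\{(v,\alpha(v)):v\in V\}$. We first replace a bimodule by an automorphism of $\cO G$.

\begin{lemma}\label{theta}
Every $M\in\Pic(\cO G)$ is isomorphic to ${}_\theta\cO G$ for an automorphism $\theta$ of $\cO G$ with $\theta(V)=V$.
\end{lemma}

\begin{proof}
The lattice $M$ is free over $V\times1$. By Proposition~\ref{fixed}, $M^{V\times1}=M^{1\times V}$, and this is a projective right $\cO L$-module. In particular it is a permutation lattice for $1\times P$. By Theorem~\ref{weiss}, $M$ is a permutation lattice for $V\times P$, and hence a $p$-permutation lattice for $V\times G$. Its endomorphism ring over $V\times G$ is $(\cO G)^V$, so it is indecomposable by Lemma~\ref{local}(ii).

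Take a basis of $M$ permuted by $V\times V$. The groups $V\times1$ and $1\times V$ act freely on this basis, and they have the same orbits because they have the same fixed points in $M$. So the stabilizer of a basis element is $\Delta_\alpha$ for some $\alpha\in\Aut(V)$, and $M(\Delta_\alpha)\neq0$. A vertex of the $\cO(V\times G)$-lattice $M$ meets $1\times G$ trivially, since $M$ is projective on the right. It therefore has order at most $|V|$, and $\Delta_\alpha$ is a vertex.

Thus $M$ is a summand of the permutation lattice on the cosets of $\Delta_\alpha$ in $V\times G$. This lattice is $\cO G$, with $G$ acting on the right and $V$ acting on the left through $\alpha$. Its endomorphism ring is again $(\cO G)^V$, so it is indecomposable and isomorphic to $M$. Under this identification the left action of $\cO G$ on $M$ is given by an automorphism $\theta$ of $\cO G$ which restricts to $\alpha$ on $V$.
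\end{proof}

In the next two lemmas $\theta$ is a normalized automorphism of $\cO G$ which restricts to an automorphism $\alpha$ of $V$, and $M={}_\theta\cO G$.

\begin{lemma}\label{pperm}
The automorphism $\alpha$ normalizes $L\leq\Aut(V)$, and $M$ is a $p$-permutation $\cO(G\times G)$-lattice.
\end{lemma}

\begin{proof}
Let $g\in G$. Then $\alpha(gvg^{-1})\theta(g)=\theta(g)\alpha(v)$ for all $v\in V$. By Lemma~\ref{coleman} there is $g'\in G$ with $\alpha(gvg^{-1})g'=g'\alpha(v)$ for all $v\in V$. Hence $\alpha\bar g\alpha^{-1}=\bar g'$. So $\alpha$ normalizes $L$, and we write $\beta$ for the automorphism of $L$ that it induces. We also have $\theta(g)g'^{-1}\in(\cO G)^V$.

Since $\theta(V)=V$, the map $\theta$ induces an automorphism $\bar\theta$ of $\cO L$. The element $\theta(g)g'^{-1}$ has augmentation $1$, so by Lemma~\ref{local}(i) its image in $\cO L$ is congruent to $1$ modulo $q$. That is,
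\[
\bar\theta(x)\equiv\beta(x)\pmod{q\cO L}\qquad\text{for all }x\in L.
\]
As $q$ is a power of $p$ exceeding $|L\times L|$, Theorem~\ref{maranda} gives ${}_{\bar\theta}\cO L\cong{}_\beta\cO L$. The latter is a permutation lattice, and $M^{V\times1}\cong{}_{\bar\theta}\cO L$. Now apply Theorem~\ref{weiss} to $V\times1\lhd P\times P$.
\end{proof}

\begin{lemma}\label{extend}
The automorphism $\alpha$ extends to an automorphism of $G$.
\end{lemma}

\begin{proof}
With $\beta$ as above, the normalizer of $\Delta_\alpha$ in $G\times G$ is
\[
N=\{(g,h):\bar h=\beta(\bar g)\}.
\]
Put $E=N/\Delta_\alpha$ and $E_0=(V\times V)/\Delta_\alpha$. The group $\Delta_\alpha$ acts on $M=\cO G$ as $V$ does by conjugation. So $M(\Delta_\alpha)=kV$, and this is the regular module for $E_0$. By Lemma~\ref{pperm} it has a basis permuted by a Sylow $p$-subgroup $E_1$ of $E$. The subgroup $E_0$ acts regularly on this basis, so a point stabilizer is a complement to $E_0$ in $E_1$. By Gasch\"utz' theorem $E_0$ has a complement $D/\Delta_\alpha$ in $E$.

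We have $|D|=|G|$ and $D\cap(V\times V)=\Delta_\alpha$. Since $N$ meets $G\times1$ and $1\times G$ inside $V\times V$, the group $D$ meets both trivially. So $D$ is the graph of an automorphism of $G$ extending $\alpha$.
\end{proof}

Let $\fm$ be the radical of $kV$. Then $1+\fm$ is an abelian group of exponent $p$ containing $V$. The map $1+a\mapsto a+\fm^2$ is an $L$-equivariant homomorphism from $1+\fm$ to $\fm/\fm^2\cong k\otimes_{\FF_p}V$. Composing it with the map induced by an $\FF_p$-linear retraction $k\to\FF_p$, we obtain an $L$-equivariant homomorphism
\[
r:1+\fm\longrightarrow V
\]
which is the identity on $V$.

\begin{proof}[Proof of Theorem~\ref{rigid}]
We saw in Lemma~\ref{local} that $\cO G$ is a block.

For surjectivity, take $\theta$ as in Lemma~\ref{theta}. We show that $\theta$ becomes inner after composition with automorphisms $\theta_\lambda$ and automorphisms of $G$. Linear characters of $G$ are trivial on $V=[V,G]$. So after composing with a suitable $\theta_\lambda$ we may assume that $\theta$ is normalized. By Lemma~\ref{extend} we may further assume that $\theta$ is the identity on $V$. Then $\theta(g)g^{-1}$ lies in $(\cO G)^V$, has augmentation $1$, and depends only on $\bar g$. The elements
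\[
u_{\bar g}=\Br(\theta(g)g^{-1})
\]
form a cocycle $u\in Z^1(L,1+\fm)$. Put $c=r\circ u\in Z^1(L,V)$. Replacing $\theta$ by $\theta\sigma_c^{-1}$ replaces $u$ by $c^{-1}u$, so we may assume that $r(u_x)=1$ for all $x\in L$.

Let $M={}_\theta\cO G$, and write $\Delta H$ for the diagonal copy in $G\times G$ of a subgroup $H\leq G$. On $M(\Delta V)=kV$ the element $(v,1)$ acts as multiplication by $v$, and $(g,g)$ acts by
\[
y\mapsto u_{\bar g}\cdot{}^{\bar g}y.
\]
By Lemma~\ref{pperm} there is a basis of $kV$ permuted by $(V\times1)\Delta P$. It has the form $Vy$ for a unit $y$ of $kV$, which we may scale to lie in $1+\fm$. Hence for each $x\in P/V$ there is $d_x\in V$ with $u_x\cdot{}^xy=d_xy$. Applying $r$ gives ${}^xr(y)=d_xr(y)$. So $y_1=y\,r(y)^{-1}$ satisfies $u_x\cdot{}^xy_1=y_1$, and $u$ restricts to a coboundary on $P/V$.

Restriction to a Sylow $p$-subgroup is injective on $H^1(L,1+\fm)$. So $u$ is a coboundary, which means that some $y_2\in1+\fm$ is a $\Delta G$-fixed element of $M(\Delta V)$. By Lemma~\ref{lift} there is $m\in M^{\Delta G}\subseteq(\cO G)^V$ with $\Br(m)=y_2$. It is a unit by Lemma~\ref{local}(ii), and $\theta(g)mg^{-1}=m$ for all $g\in G$. Thus $\theta$ is inner.

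For injectivity, suppose that $\theta_\lambda\sigma$ is conjugation by a unit $m$ of $\cO G$, where $\sigma\in\Aut(G)$. Inner automorphisms are normalized, so $\lambda$ is trivial. By Lemma~\ref{coleman}, $\sigma$ agrees on $V$ with an inner automorphism of $G$, so we may assume that it is the identity on $V$. Then $\sigma=\sigma_c$ for some $c\in Z^1(L,V)$, and $m\in(\cO G)^V$. We may scale $m$ to have augmentation $1$. Applying $r\circ\Br$ to
\[
c(\bar g)=m\cdot gm^{-1}g^{-1}
\]
shows that $c$ is a coboundary. Hence $\sigma$ is an inner automorphism of $G$.
\end{proof}

\section{Modules attached to graphs}\label{modules}

Let $S=E_8(p)$. We use only the following facts about it (see~\cite{st68}): it is a non-abelian simple group of order divisible by $p$, all its automorphisms are inner, and every simple $\FF_pS$-module is absolutely simple.

The trivial $\FF_pS$-module is not projective, so there is a non-split exact sequence
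\[
0\longrightarrow W\longrightarrow U\longrightarrow\FF_p\longrightarrow0
\]
with $W$ simple. Write $0\neq\eta\in H^1(S,W)$ for its class. Since $S$ is perfect, $W$ is non-trivial. Hence no non-identity element of $S$ acts on $W$ as a scalar.

By Frucht's theorem (see~\cite{fr39} and~\cite{sab57}) there are arbitrarily large finite simple graphs with automorphism group isomorphic to $A$. Choose such a graph $\Gamma$, with a vertex set $\Omega$ whose size $n\geq5$ satisfies
\begin{equation}\label{size}
p^{2^{n-5}}>|S|^{2n+2}|A|^2.
\end{equation}
We identify $A$ with $\Aut(\Gamma)$. Let $\cF$ consist of all subsets of $\Omega$ of size at most $n-3$, together with the complements of the edges of $\Gamma$. Then $\cF$ is closed under taking subsets, and its stabilizer in the symmetric group on $\Omega$ is $A$.

Put $L_1=S^\Omega$ and consider the outer tensor power $U^{\otimes\Omega}$. Choose $e\in U$ mapping to $1\in\FF_p$. As a vector space,
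\[
U^{\otimes\Omega}=\bigoplus_{T\subseteq\Omega}W_T,
\]
where $W_T$ has the factor $W$ at each position in $T$ and the factor $\FF_pe$ elsewhere. The sum of the $W_T$ over any family of subsets closed under taking supersets is a submodule. Let $Y$ be the quotient of $U^{\otimes\Omega}$ by the sum of the $W_T$ with $T\notin\cF$. Let $X\subseteq Y$ be the image of the sum of the $W_T$ with $T\neq\emptyset$. We have an exact sequence
\begin{equation}\label{xi}
0\longrightarrow X\longrightarrow Y\longrightarrow\FF_p\longrightarrow0,
\end{equation}
whose class we denote by $\xi\in H^1(L_1,X)$.

The composition factors of $X$ are indexed by the non-empty sets $T\in\cF$, and we denote them also by $W_T$. The module $W_T$ is the outer tensor product of copies of $W$ at the positions in $T$ and trivial modules elsewhere. So these factors are absolutely simple, non-trivial and pairwise non-isomorphic.

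The group $A$ acts compatibly on $L_1$, $Y$ and $X$ by permuting positions. It acts trivially on the last term of~\eqref{xi}, and so it fixes $\xi$.

\begin{lemma}\label{brick}
We have $\xi\neq0$ and $\End_{L_1}(X)=\FF_p$.
\end{lemma}

\begin{proof}
Suppose that $\omega\notin T$ and $T\cup\{\omega\}\in\cF$. Then $Y$ has a subquotient of length two with composition factors $W_T$ and $W_{T\cup\{\omega\}}$, namely $W_T$ with the trivial factor at $\omega$ replaced by $U$. Its restriction to the factor of $L_1$ at $\omega$ is a direct sum of copies of $U$, so it does not split.

No composition factor of $Y$ is repeated. Hence a direct decomposition of $Y$, or of $X$, induces one of every subquotient. So $W_T$ and $W_{T\cup\{\omega\}}$ always belong to the same summand. Taking $T=\emptyset$ shows that~\eqref{xi} does not split. Since $\cF$ contains all subsets of size two, any two non-empty members of $\cF$ are joined by a chain of such steps through non-empty members. So $X$ is indecomposable.

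Let $f\in\End_{L_1}(X)$. It preserves a simple submodule of $X$, again because no composition factor is repeated, and acts on it as a scalar $a\in\FF_p$. The kernel and image of $f-a$ have no common composition factor, so $X$ is their direct sum. The kernel is non-zero, and hence $f=a$.
\end{proof}

Now put
\[
L=S\times L_1,\qquad V=W\otimes X,
\]
where $S$ acts on $W$ and $L_1$ acts on $X$. Let $A$ act trivially on the first factor in each case, so that $L\rtimes A$ acts on $V$.

\begin{lemma}\label{module}
\begin{enumerate}[(i)]
\item $V=[V,L]$, $V^L=0$ and $\End_L(V)=\FF_p$.
\item $H^1(L,V)=0$, and $\varepsilon=\eta\times\xi$ is a non-zero $A$-invariant element of $H^2(L,V)$.
\item $|[V,x]|>|L\rtimes A|^2$ for all $1\neq x\in L\rtimes A$. In particular $L\rtimes A$ acts faithfully.
\item The normalizer of $L$ in $\GL(V)$ is $(L\times\FF_p^\times)\rtimes A$.
\end{enumerate}
\end{lemma}

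\begin{proof}
(i) The composition factors $W\otimes W_T$ of $V$ are non-trivial, and $\End_L(V)=\End_S(W)\otimes\End_{L_1}(X)$.

(ii) This is the K\"unneth formula, since $W^S=0$ and $X^{L_1}=0$.

(iii) The group $L\rtimes A$ preserves the filtration of $V$ by the size of $T$. The associated graded module is $\bigoplus_TW\otimes W_T$, where $T$ runs over the non-empty members of $\cF$. The rank of $x-1$ on $V$ is at least its rank on this module. By~\eqref{size} it is enough to show that the latter is at least $2^{n-5}$.

Suppose first that $x\in L$. A tensor product of invertible linear maps is the identity only if each factor is a scalar. So $x$ acts non-trivially on $W\otimes W_T$ whenever its first component is non-trivial, or its component at some $\omega\in T$ is non-trivial. Each $\omega$ lies in at least $2^{n-4}$ members of $\cF$, so the rank is at least $2^{n-4}$.

Suppose next that $x$ has image $a\neq1$ in $A$, and take $\omega$ with $a(\omega)\neq\omega$. At least $2^{n-4}$ members of $\cF$ contain $\omega$ but not $a(\omega)$, and all of these are moved by $a$. An orbit of $\langle a\rangle$ on $\cF$ of length $t\geq2$ contributes at least $t-1\geq t/2$ to the rank. So the rank is at least $2^{n-5}$.

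(iv) Index the simple direct factors of $L$ by $\{0\}\cup\Omega$. An element of the normalizer permutes these factors, and it permutes the kernels of the composition factors of $V$. So it preserves the family of sets $\{0\}\cup T$ with $\emptyset\neq T\in\cF$. Only $0$ lies in all of these sets. Hence the permutation fixes $0$ and preserves $\cF$, and so it lies in $A$. An element which normalizes every simple factor induces an inner automorphism of $L$, since $\Out(S)=1$. By (i) it lies in $L\times\FF_p^\times$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Keep the notation of Section~\ref{modules}, and let $G$ be the extension of $L$ by $V$ with class $\varepsilon$. The role of the non-split extension is to remove the scalars from $\Out(G)$ when $p$ is odd.

\begin{proposition}\label{out}
The group $G$ is perfect with trivial centre, and $V$ is large in $G$. Restriction to $V$ induces an isomorphism $\Aut(G)/V\cong L\rtimes A$. In particular $\Out(G)\cong A$.
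\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{module}(i) and (iii), as $L$ is perfect. The subgroup $V=O_p(G)$ is characteristic. Since $H^1(L,V)=0$, an automorphism of $G$ which is the identity on $V$ is conjugation by an element of $V$. So $\Aut(G)/V$ is the stabilizer of $\varepsilon$ in the normalizer $(L\times\FF_p^\times)\rtimes A$ of $L$ in $\GL(V)$. The subgroups $L$ and $A$ fix $\varepsilon$. A scalar $a$ sends $\varepsilon$ to $a\varepsilon$, and $\varepsilon\neq0$. Hence the stabilizer is $L\rtimes A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{out} and Theorem~\ref{rigid}, $\cO G$ is a block and
\[
\Pic(\cO G)\cong\Hom(G,\cO^\times)\rtimes\Out(G)\cong A.
\]
The simple $kG$-modules $k\otimes W_{\{\omega\}}$, for $\omega\in\Omega$, are pairwise non-isomorphic. The group $A$ permutes them as it permutes $\Omega$, so it acts faithfully. The group $G$ does not depend on $\cO$. Finally $|G/O_p(G)|=|S|^{n+1}$ and $n$ may be taken arbitrarily large, so we obtain infinitely many groups.
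\end{proof}

\section{Crossed products}\label{products}

It remains to prove Corollary~\ref{crossed}. Let $G$ be as in Section~\ref{proof}. Since $Z(G)=1$, we may regard $G$ as a normal subgroup of $\Aut(G)$ with quotient $A$. For $A_0\leq A$, let $\widetilde G$ be the preimage of $A_0$ in $\Aut(G)$. Then $\cO\widetilde G$ is a crossed product of $\cO G$ with $A_0$. Its outer action is the inclusion of $A_0$ in $\Out(G)\cong\Pic(\cO G)$.

By Proposition~\ref{out} we have $\widetilde G/V\cong L\rtimes A_0$, and by Lemma~\ref{module}(iii) the subgroup $V$ is large in $\widetilde G$. So Theorem~\ref{rigid} applies, $\cO\widetilde G$ is a block, and
\[
\Pic(\cO\widetilde G)\cong\Hom(\widetilde G,\cO^\times)\rtimes\Out(\widetilde G).
\]
Since $G$ is perfect, the first factor is $\Hom(A_0,\cO^\times)$.

The subgroup $L$ has trivial centralizer in $L\rtimes A_0$, so it is the socle of this group. It follows that $V=O_p(\widetilde G)$ and that $G$ is characteristic in $\widetilde G$. As $C_{\widetilde G}(G)=1$, restriction to $G$ identifies $\Aut(\widetilde G)$ with the normalizer of $\widetilde G$ in $\Aut(G)$. Hence $\Out(\widetilde G)\cong N_A(A_0)/A_0$, as required. \hfill$\Box$

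\end{document}
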